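\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\psin}{\psi^{\mathrm{in}}}

\begin{document}

\begin{center}
\Large{\textbf{A Short Proof of Global Existence for the Discrete Nonlinear Breakage Equations without Mass Transfer}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\small {\bf Abstract.} A short proof is given of the theorem of Ali and Lauren\c{c}ot on global mass-conserving mild solutions to the discrete collisional breakage equations with an arbitrary symmetric collision kernel. It rests on one identity, for the flux of mass across a given size, and does not need their structural assumption on the fragment distribution. The initial condition is only required to have a finite $i\ln i$ moment. This requirement is shown to be optimal in general, and to be superfluous when each breakup produces at least two fragments.}
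\end{quote}

\vspace{.3cm}

\section{\textbf{Introduction}}\label{SEC1}

In collision-induced breakage, a cluster splits when it meets another one. If the two partners exchange no matter, then each of them breaks into pieces smaller than itself. When sizes are positive integers, the number density $\psi_i(t)$ of clusters of size $i$ at time $t\ge 0$ obeys
\begin{subequations}\label{EQ}
\begin{align}
\frac{d\psi_i}{dt} &= \sum_{j=i+1}^{\infty}\sum_{k=1}^{\infty}\varphi_{i,j;k}\Gamma_{j,k}\psi_j\psi_k-(1-\delta_{i,1})\sum_{k=1}^{\infty}\Gamma_{i,k}\psi_i\psi_k, \qquad i\ge1, \label{EQa}\\
\psi_i(0) &= \psin_i, \qquad i\ge 1, \label{EQb}
\end{align}
\end{subequations}
where $\delta$ is the Kronecker symbol. The collision kernel satisfies
\begin{equation}
0\le\Gamma_{j,k}=\Gamma_{k,j}, \qquad j,k\ge1. \label{SYM}
\end{equation}
The coefficient $\varphi_{i,j;k}$ is the mean number of fragments of size $i<j$ released by a $j$-cluster which is hit by a $k$-cluster. The fragments carry the whole mass of their parent:
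\begin{equation}
\varphi_{i,j;k}\ge0, \qquad \sum_{i=1}^{j-1}i\varphi_{i,j;k}=j, \qquad j\ge2,\ k\ge1. \label{LMC}
\end{equation}

The continuous version of~\eqref{EQ} goes back to Cheng and Redner \cite{CR}; see \cite{GL,Ali} for its existence theory. The mathematical study of discrete collisional breakage began with Lauren\c{c}ot and Wrzosek \cite{LW}. For kernels with $\Gamma_{j,k}\le Ajk$, Ali, Giri and Lauren\c{c}ot \cite{AGL} constructed global solutions under the additional assumption that, for some $\alpha_0,\alpha_1\ge0$,
\begin{equation}
\varphi_{i,j;k}\le\alpha_0+\alpha_1\varphi_{i,k;j}, \qquad 1\le i<j\le k. \label{STR}
\end{equation}
Ali and Lauren\c{c}ot \cite[Theorem~1.4]{AL} then removed the growth condition on the kernel, keeping~\eqref{STR} and asking for a suitable superlinear moment of $\psin$. The purpose of this note is to give a much shorter proof of their theorem, in which~\eqref{STR} plays no role.

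\begin{remark}
Condition~\eqref{STR} is a real restriction. Let $\varphi_{i,j;k}=j\delta_{i,1}$ for $k\ge j$ and $\varphi_{i,j;k}=2/(j-1)$ for $k<j$, so that a cluster is pulverized by a partner at least as large as itself and is split in two by a smaller one. Then~\eqref{LMC} holds, but~\eqref{STR} fails, since $\varphi_{1,j;k}=j$ and $\varphi_{1,k;j}\le1$ for $k>j\ge2$.
\end{remark}

Let $Y_1$ be the Banach space of real sequences with finite norm $\|\psi\|_1:=\sum_{i\ge1}i|\psi_i|$, and let $Y_{1,+}$ be the cone of its non-negative elements. We use the notion of solution of \cite[Definition~1.3]{AL}.

\begin{definition}\label{DEF}
Let $\psin\in Y_{1,+}$. A global mild solution to~\eqref{EQ} is a function $\psi=(\psi_i)_{i\ge1}\in L^\infty((0,\infty),Y_{1,+})$ such that, for all $i\ge1$ and $t>0$,
\begin{itemize}
\item[(i)] $\psi_i\in C([0,\infty))$;
\item[(ii)] $\sum_{j>i}\sum_{k\ge1}\varphi_{i,j;k}\Gamma_{j,k}\psi_j\psi_k$ and $\sum_{k\ge1}\Gamma_{i,k}\psi_i\psi_k$ belong to $L^1((0,t))$;
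\item[(iii)] $\psi_i(t)-\psin_i$ is the integral over $(0,t)$ of the right-hand side of~\eqref{EQa}.
\end{itemize}
\end{definition}

\begin{theorem}\label{TH1}
Assume~\eqref{SYM} and~\eqref{LMC}, and let $\psin\in Y_{1,+}$ satisfy
\begin{equation}
\sum_{i=1}^\infty (i\ln i)\,\psin_i<\infty. \label{LOG}
\end{equation}
Then~\eqref{EQ} has a global mild solution $\psi$ such that
\begin{equation}
\|\psi(t)\|_1=\|\psin\|_1, \qquad t\ge0. \label{MC}
\end{equation}
Moreover, for every non-negative sequence $(\Lambda_i)_{i\ge1}$ such that $(\Lambda_i/i)_{i\ge1}$ is non-decreasing,
\begin{equation}
\sum_{i=r}^\infty\Lambda_i\psi_i(t)\le\sum_{i=r}^\infty\Lambda_i\psin_i, \qquad t\ge0,\ r\ge1. \label{TAIL}
\end{equation}
\end{theorem}

In \cite{AL}, the moment condition is expressed through the class $\mathcal{G}_{1,\infty}$ of non-negative convex functions $G\in C^2([0,\infty))$ with $G(0)=G'(0)=0$, $G'$ concave, and
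\begin{equation}
\lim_{\zeta\to\infty}\frac{\zeta G'(\zeta)-G(\zeta)}{\zeta}=\infty. \label{GINF}
\end{equation}
The following consequence of Theorem~\ref{TH1} is \cite[Theorem~1.4]{AL} with the hypothesis~\eqref{STR} deleted.

\begin{corollary}\label{COR}
Assume~\eqref{SYM} and~\eqref{LMC}. If $\psin\in Y_{1,+}$ and $\sum_{i\ge1}G_0(i)\psin_i<\infty$ for some $G_0\in\mathcal{G}_{1,\infty}$, then all the conclusions of Theorem~\ref{TH1} hold.
\end{corollary}

Let us say what is borrowed and what differs. Approximation by finite systems combined with Helly's theorem is classical \cite{BC}, and our finite system is that of \cite{AL}. The monotonicity of the tails of the mass appears in \cite{AGL,AL}, and the symmetry of the kernel is used there to exchange the roles of the two partners. The idea that the dissipation of these tails controls the reaction terms is due to Lauren\c{c}ot \cite{Lau}, who used it for the Redner--ben-Avraham--Kahng system. In \cite{AL}, the reaction terms are controlled instead by the dissipation of the $G_0$-moment. This calls for convexity inequalities, a bound on the time derivatives, and three tail estimates, each needed for both the approximations and their limit; \eqref{STR} enters because the double series in~\eqref{EQa} is cut at the same level in $j$ and $k$.

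Here we use only the fact that the mass which crosses size $r$ cannot exceed the mass $\tau_r$ initially carried by the sizes $i\ge r$. In particular, a $k$-cluster breaks at most $\tau_k/k$ times per unit volume, and~\eqref{LOG} says that these numbers are summable. For fixed $j$, the series in $k$ is then handled by dominated convergence, since $\varphi_{i,j;k}\le j$. The remainder of the series in $j$ is itself part of the mass flux, and is at most $\tau_r$.

Two complements, which are not needed for the above results, clarify the role of~\eqref{LOG}. The first shows that it cannot be weakened, even under~\eqref{STR}.

\begin{proposition}\label{PR1}
Let $\Gamma_{j,k}=j^2+k^2$ and $\varphi_{i,j;k}=\frac{j}{j-1}\delta_{i,j-1}$, which satisfy~\eqref{SYM}, \eqref{LMC} and~\eqref{STR}. Given $\psin\in Y_{1,+}$, the system~\eqref{EQ} has a global mild solution if and only if~\eqref{LOG} holds.
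\end{proposition}

In this example the mean number of fragments tends to one as $j\to\infty$. The second complement shows that finite mass suffices once this is excluded, for instance when each breakup yields at least two fragments ($\theta=1$).

\begin{proposition}\label{PR2}
Assume~\eqref{SYM}, \eqref{LMC}, and that there is $\theta>0$ such that
\begin{equation}
\sum_{i=1}^{j-1}\varphi_{i,j;k}\ge1+\theta, \qquad j\ge2,\ k\ge1. \label{TWO}
\end{equation}
Then the conclusions of Theorem~\ref{TH1} hold for every $\psin\in Y_{1,+}$.
\end{proposition}

Section~\ref{SEC2} contains the complete proofs of Theorem~\ref{TH1} and Corollary~\ref{COR}. The two propositions are proved in Section~\ref{SEC3}.

\section{\textbf{Existence of Mild Solutions}}\label{SEC2}

Assume~\eqref{SYM} and~\eqref{LMC}, fix $\psin\in Y_{1,+}$, and set
\begin{equation*}
\tau_r:=\sum_{i=r}^\infty i\psin_i, \qquad r\ge1,
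\end{equation*}
so that $\tau_1=\|\psin\|_1$ and $\tau_r\downarrow0$ as $r\to\infty$.

For $p\ge2$, we look for a solution $\psi^p$ to~\eqref{EQa} with $\psi_i^p(0)=\psin_i$ for $i\le p$ and $\psi_i^p\equiv0$ for $i>p$. The equations with $i>p$ then hold trivially. The others form a differential system in $\mathbb{R}^p$ with a polynomial vector field, whose $i$-th component is non-negative at the points of $[0,\infty)^p$ where $\psi_i=0$. There is thus a unique maximal solution, and it is non-negative. In terms of the collision counts
\begin{equation*}
N^p_{j,k}(t):=\int_0^t\Gamma_{j,k}\psi_j^p(s)\psi_k^p(s)\,ds=N^p_{k,j}(t),
\end{equation*}
which are non-negative and non-decreasing in $t$, it satisfies
\begin{equation}
\psi_i^p(t)=\psi_i^p(0)+\sum_{j>i}\sum_{k\ge1}\varphi_{i,j;k}N^p_{j,k}(t)-(1-\delta_{i,1})\sum_{k\ge1}N^p_{i,k}(t), \qquad i\ge1, \label{IFP}
\end{equation}
all sums being finite. The mass which has crossed size $r\ge2$ by time $t$ is
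\begin{equation*}
F_r^p(t):=\sum_{j\ge r}\sum_{k\ge1}\Big(\sum_{i<r}i\varphi_{i,j;k}\Big)N^p_{j,k}(t).
\end{equation*}

\begin{lemma}\label{LEM}
The solution $\psi^p$ is global and, for $t\ge0$ and $r\ge2$,
\begin{equation}
\sum_{i<r}i\psi_i^p(t)=\sum_{i<r}i\psi_i^p(0)+F_r^p(t), \qquad \|\psi^p(t)\|_1\le\tau_1, \qquad F_r^p(t)\le\tau_r. \label{FLUX}
\end{equation}
\end{lemma}

\begin{proof}
Multiply~\eqref{IFP} by $i$ and sum over $i<r$. For $2\le j<r$, the coefficient of $N^p_{j,k}$ is $\sum_{i<j}i\varphi_{i,j;k}-j=0$ by~\eqref{LMC}. The terms with $j\ge r$ add up to $F_r^p$, whence the identity in~\eqref{FLUX}. Since $F^p_{p+1}=0$, it gives $\|\psi^p(t)\|_1=\|\psi^p(0)\|_1\le\tau_1$, and $\psi^p$ is global. Finally,
\begin{equation*}
F_r^p(t)\le\|\psi^p(0)\|_1-\sum_{i<r}i\psi_i^p(0)\le\tau_r. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
\emph{Step 1: Compactness.} By~\eqref{FLUX}, each partial mass $\sum_{i<r}i\psi_i^p$ is a non-decreasing function from $[0,\infty)$ to $[0,\tau_1]$. Helly's theorem states that a uniformly bounded sequence of non-decreasing functions has a subsequence which converges at every point. By a diagonal extraction, all the partial masses, and hence their successive differences $i\psi_i^p$, converge pointwise along one subsequence, to which we now restrict $p$. Thus $\psi_i^p(t)\to\psi_i(t)$ for all $i\ge1$ and $t\ge0$, where $\psi_i$ is measurable and non-negative. Since $0\le\psi_i^p\le\tau_1$, bounded convergence gives
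\begin{equation}
\lim_{p\to\infty}N^p_{j,k}(t)=N_{j,k}(t):=\int_0^t\Gamma_{j,k}\psi_j(s)\psi_k(s)\,ds, \qquad j,k\ge1,\ t\ge0. \label{CVN}
\end{equation}

\smallskip
\noindent\emph{Step 2: The series in $k$.} Let $j\ge1$ and $k\ge2$. By~\eqref{LMC}, one of the terms of $F_k^p$ is $\big(\sum_{i<k}i\varphi_{i,k;j}\big)N^p_{k,j}=kN^p_{j,k}$. Hence $N^p_{j,k}(t)\le\tau_k/k$, and this majorant is summable by~\eqref{LOG}:
\begin{equation*}
\sum_{k\ge2}\frac{\tau_k}{k}=\sum_{i\ge2}i\psin_i\sum_{k=2}^i\frac1k\le\sum_{i\ge2}(i\ln i)\,\psin_i<\infty.
\end{equation*}
By~\eqref{CVN} and dominated convergence for series,
\begin{equation}
\lim_{p\to\infty}\big(N^p_{j,k}(t)\big)_{k\ge1}=\big(N_{j,k}(t)\big)_{k\ge1}\quad\text{in }\ell^1, \qquad j\ge1,\ t\ge0. \label{CVL}
\end{equation}

\smallskip
\noindent\emph{Step 3: The series in $j$.} Let $1\le i<r$. The part $j\ge r$ of the double sum in~\eqref{IFP} lies between $0$ and $F_r^p(t)\le\tau_r$. Therefore, for $p\ge i$,
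\begin{equation*}
0\le\psi_i^p(t)-\psin_i+(1-\delta_{i,1})\sum_{k\ge1}N^p_{i,k}(t)-\sum_{j=i+1}^{r-1}\sum_{k\ge1}\varphi_{i,j;k}N^p_{j,k}(t)\le\tau_r.
\end{equation*}
Only finitely many values of $j$ occur here, and $0\le\varphi_{i,j;k}\le j$ by~\eqref{LMC}. So~\eqref{CVL} allows us to let $p\to\infty$. Letting then $r\to\infty$, we obtain
\begin{equation*}
\sum_{j>i}\sum_{k\ge1}\varphi_{i,j;k}N_{j,k}(t)=\psi_i(t)-\psin_i+(1-\delta_{i,1})\sum_{k\ge1}N_{i,k}(t).
\end{equation*}
The series on the right is finite for every $i\ge1$ by~\eqref{CVL}, and hence so is the one on the left. By Tonelli's theorem, these are properties (ii) and (iii) of Definition~\ref{DEF}, and they imply~(i).

\smallskip
\noindent\emph{Step 4: Mass and tails.} Letting $p\to\infty$ in~\eqref{FLUX} gives
\begin{equation*}
\tau_1-\tau_r\le\sum_{i<r}i\psi_i(t)\le\tau_1, \qquad r\ge1,\ t\ge0.
\end{equation*}
As $r\to\infty$ we get~\eqref{MC}, so that $\psi\in L^\infty((0,\infty),Y_{1,+})$. Subtracting the first inequality from~\eqref{MC} yields $\sum_{i\ge n}i\psi_i(t)\le\tau_n$ for all $n\ge1$. Finally, let $(\Lambda_i)_{i\ge1}$ and $r$ be as in~\eqref{TAIL}. The sequence equal to $0$ for $i<r$ and to $\Lambda_i/i$ for $i\ge r$ is non-negative and non-decreasing, so it can be written as $\sum_{n=1}^ic_n$ with $c_n\ge0$. Consequently,
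\begin{equation*}
\sum_{i\ge r}\Lambda_i\psi_i(t)=\sum_{n\ge1}c_n\sum_{i\ge n}i\psi_i(t)\le\sum_{n\ge1}c_n\tau_n=\sum_{i\ge r}\Lambda_i\psin_i. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
By~\eqref{GINF}, there is $\zeta_0\ge1$ such that $(G_0(\zeta)/\zeta)'\ge1/\zeta$ for $\zeta\ge\zeta_0$. Since $G_0\ge0$, it follows that $G_0(i)\ge i\ln(i/\zeta_0)$ for all $i\ge1$. Thus~\eqref{LOG} holds and Theorem~\ref{TH1} applies.
\end{proof}

\section{\textbf{The Logarithmic Moment}}\label{SEC3}

\begin{proof}[Proof of Proposition~\ref{PR1}]
Sufficiency is Theorem~\ref{TH1}. Conversely, let $\psi$ be a global mild solution. We may assume that $\psin_l>0$ for some $l\ge2$, as~\eqref{LOG} is obvious otherwise. By continuity, $\psi_l\ge c>0$ on some interval $[0,T]$ with $T>0$. Since $\Gamma_{l,k}\ge k^2$, Definition~\ref{DEF}(ii) shows that $M:=\sum_{k\ge1}k^2\psi_k$ belongs to $L^1((0,T))$. Fix $t\in(0,T)$ with $M(t)<\infty$ and set
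\begin{equation*}
L_j:=\int_0^t\sum_{k\ge1}\Gamma_{j,k}\psi_j(s)\psi_k(s)\,ds, \qquad\text{so that}\qquad \sum_{j\ge1}L_j\le2\int_0^tM(s)\|\psi(s)\|_1\,ds<\infty.
\end{equation*}
For $j\ge2$, Definition~\ref{DEF}(iii) reads $j\psin_j=j\psi_j(t)+jL_j-(j+1)L_{j+1}$. We sum over $r\le j\le n$, discard the non-positive term $-(n+1)L_{n+1}$, and let $n\to\infty$ to find
\begin{equation*}
\tau_r\le\sum_{j\ge r}j\psi_j(t)+rL_r, \qquad r\ge2.
\end{equation*}
We now divide by $r$ and sum over $r\ge2$. Since $\ln j-1\le\sum_{r=2}^j1/r\le j$,
\begin{equation*}
\sum_{j\ge2}j(\ln j-1)\psin_j\le\sum_{r\ge2}\frac{\tau_r}{r}\le M(t)+\sum_{r\ge2}L_r<\infty,
\end{equation*}
and~\eqref{LOG} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR2}]
In the proof of Theorem~\ref{TH1}, the assumption~\eqref{LOG} serves only to establish~\eqref{CVL}, which we now derive from~\eqref{TWO}. For $j\ge n\ge2$ and $k\ge1$, it follows from~\eqref{LMC} and~\eqref{TWO} that
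\begin{equation*}
\theta\le\sum_{i<j}\Big(\frac1i-\frac1j\Big)i\varphi_{i,j;k}=\sum_{r=2}^j\frac{1}{r(r-1)}\sum_{i<r}i\varphi_{i,j;k}\le\sum_{r=2}^j\frac{1}{r(r-1)}\sum_{i<\max\{r,n\}}i\varphi_{i,j;k}.
\end{equation*}
Multiplying by $N^p_{j,k}(t)$, summing over $j\ge n$ and $k\ge1$, and using~\eqref{FLUX}, we obtain
\begin{equation*}
\theta\sum_{j\ge n}\sum_{k\ge1}N^p_{j,k}(t)\le\sum_{r\ge2}\frac{F^p_{\max\{r,n\}}(t)}{r(r-1)}\le\tau_n.
\end{equation*}
By symmetry, $\sum_{k\ge n}N^p_{j,k}(t)\le\tau_n/\theta$ for all $j\ge1$ and $p\ge2$. The tails of the sequences $(N^p_{j,k}(t))_{k\ge1}$ are therefore small uniformly in $p$, and the termwise convergence~\eqref{CVN} implies~\eqref{CVL}.
\end{proof}

\end{document}
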